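\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title{\bf The Detection Threshold for Reciprocity in Preferential Attachment Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests for full asymptotic dependence have been proposed as a way to decide, from in- and out-degrees, whether a preferential attachment model needs reciprocity. We determine exactly when this decision can be made from the degrees of one network with $n$ edges. A reciprocity probability $\rho_n$ is detectable if and only if $\rho_n/r_n\to\infty$, where $r_n$ is $n^{-1/2}$, $(n\log n)^{-1/2}$ or $n^{-1/\iota}$ according as $\iota>2$, $\iota=2$ or $\iota<2$. Here $\iota$ is an explicit tail index of the degrees on the coordinate axes. For $\iota\ne2$ the threshold is attained by a test that needs no model parameters, threshold selection or resampling. We also show that in the symmetric model the angular measure of the largest nodes passes from (i) weak to (ii) strong to (iii) full dependence, and that this happens only on the much coarser scale $1/\log n$.
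\end{abstract}

\section{Introduction}
Large in- and out-degrees of a directed network reflect the mechanism that created its edges. In the classical preferential attachment (PA) model (\cite{BBCR}) with equal tail indices, the limit measure of the degree pair charges the whole quadrant (\cite{Sam}). If each edge is answered by its reverse with probability $\rho>0$, the limit measure collapses onto a ray (\cite{WR22,CWR}). Wang and Resnick \cite{WR23} suggested using this contrast to choose between the two models. They gave tests for weak, strong and full dependence, meaning that the support of the limit measure is the quadrant, a proper subcone or a ray; see also \cite{HRW}. Their theory is for iid samples, so it leaves three questions about networks open.
\begin{itemize}
\item {\it Detectability:\/} how small a $\rho$ can be detected by any method that uses the degrees?
\item {\it Testing:\/} can this be achieved by a calibrated test when the other parameters are unknown?
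\item {\it Dependence:\/} how much does the support of the angular measure reveal about $\rho$?
\end{itemize}

We treat these questions for the three-scenario model of \cite{CWR}, observed at a single time. Theorem~\ref{thm:main} gives the exact order of the detection threshold for all parameter values. It has a phase transition. In one phase, counts of nodes of small degree are rate optimal and the threshold is $n^{-1/2}$. In the other, the threshold is polynomially smaller and is attained by one extreme value: the largest degree of a node whose edges all point the same way. Theorem~\ref{thm:test} gives a test that adapts to both phases. Theorem~\ref{thm:angle} shows that all three forms of dependence, including strong dependence, occur in this one model, with the transition at $\rho$ of order $1/\log n$.

Earlier work on the reciprocal model (\cite{WR22,CWR}) keeps $\rho$ fixed, identifies the limiting degree distribution and its regular variation, and proposes estimators. We know of no earlier detection bound for it. For PA without reciprocity, asymptotic normality is known for degree counts (\cite{WR17}) and, in the undirected case, for the Hill estimator (\cite{W26}). The closest lower bounds concern a late changepoint in an undirected PA graph, where the threshold conjectured in \cite{Bet} was studied in \cite{KNG} and proved in \cite{DGX}.

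The main difficulty is our lower bound. Near the threshold the network contains polynomially many reciprocal edges, its history is asymptotically singular to a classical history, and the likelihood of the unlabelled degrees is not available in usable form. We construct a process that contains reciprocal edges and yet has \emph{exactly} the classical degree law at every time, and we compare it with the reciprocal model step by step. The construction is in the spirit of mimicking of marginals (\cite{Gy}) and the relative entropy method (\cite{Yau}). The longer proofs are collected in Section~\ref{sec:supp}.

\section{Preferential Attachment, Reciprocity and Degree Counts}
\subsection{The model.}
Fix $\theta=(\alpha,\beta,\gamma,\delta)$ with positive entries and $\alpha+\beta+\gamma=1$. Let $\rho\in[0,1)$ and $q=1-\rho$. The graph $G(1)$ is one node with a loop. In $G(t)=(V(t),E(t))$, node $u$ has in-degree $I_u$, out-degree $O_u$ and total degree $R_u=I_u+O_u$, and $s_u$ is the step at which it was born. Put $W_t=|E(t)|+\delta|V(t)|$. An \emph{in-draw} selects $u$ with probability $(I_u+\delta)/W_t$, and an \emph{out-draw} selects $u$ with probability $(O_u+\delta)/W_t$. Step $t+1$ has an independent type $J_{t+1}$, named after its probability:
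\begin{itemize}
\item an $\alpha$-step adds an edge from a new node to an in-draw;
\item a $\beta$-step adds an edge from an out-draw to an independent in-draw;
\item a $\gamma$-step adds an edge from an out-draw to a new node.
\end{itemize}
With probability $\rho$, the reverse edge is then added as well. The classical model is $\rho=0$. The history through step $t$ is $\cF_t$.

The data are the degree pairs, without labels, of the graph formed by the first $n$ edges. Write $P_{n,\rho}$ for their law. If $\sigma$ is the first step with $|E(\sigma)|\ge n-1$, the observed graph is $G(\sigma)$ plus at most one edge, and
\[
n/2\le\sigma\le n,\qquad \sigma=n/(1+\rho)+O_p(\sqrt n).
\]

Set $a=\alpha+\beta$, $b=\beta+\gamma$, $c_\rho=1+\rho+\delta(1-\beta)$, $c=c_0$, and
\[
\iota_\inn=\frac{c+b\delta}{a}=\frac{1+\delta(1+\gamma)}{\alpha+\beta},\qquad
\iota_\out=\frac{c+a\delta}{b}=\frac{1+\delta(1+\alpha)}{\beta+\gamma},\qquad
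\iota=\iota_\inn\wedge\iota_\out .
\]
Note that $\iota>1+\delta$. Reversing all edges interchanges $\alpha$ with $\gamma$ and ``in'' with ``out''. A \emph{sink} is a node with $O_u=0$, and a \emph{source} is a node with $I_u=0$. We write $(x)_m=x(x+1)\cdots(x+m-1)$. Positive constants $C,\kappa$ may depend on $\theta$, but not on $n$, $t$ or $\rho$. Sequences $\rho_n$ are always bounded away from $1$.

The increments of $W_t$ are iid and bounded with mean $c_\rho$, and $t+\delta\le W_t\le(2+\delta)t$. By Hoeffding's inequality, $|W_t-c_\rho t|\le Kt^{2/3}$ for all $t$ with probability tending to one as $K\to\infty$, uniformly in $\rho$. To \emph{localize} means to discard the process from the first violation of this inequality onward. This is harmless for convergence in probability, and constants may then depend on $K$. Before a violation, for $m>-1-\delta$,
\begin{equation}\label{e:prod}
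\prod_{r=s}^{t-1}\Bigl(1+\frac m{W_r}\Bigr)=(t/s)^{m/c_\rho}\exp\{O(s^{-1/3})\}.
\end{equation}

\subsection{Degree counts.}
Let $N_{ij}(t)$ count the nodes of $G(t)$ with degree pair $(i,j)$, and put $\lambda_{ij}=a(i+\delta)+b(j+\delta)$. Let $\xi$ be the continuous-time chain that jumps from $(i,j)$ by $(1,0)$, $(0,1)$, $(1,1)$ at rates $qa(i+\delta)$, $qb(j+\delta)$, $\rho\lambda_{ij}$. Start it from the law $f/(1-\beta)$, where $f_{01}=q\alpha$, $f_{10}=q\gamma$, $f_{11}=\rho(1-\beta)$. Let $p/(1-\beta)$ be the law of $\xi$ at an independent exponential time of rate $c_\rho$. With $\mathcal L$ the forward generator,
\begin{equation}\label{e:p}
p=f+\mathcal Lp/c_\rho,\qquad p_{ij}\le c_\rho/\lambda_{ij}.
\end{equation}
Convergence of $N_{ij}(t)/t$ is known (\cite[Theorem 3.1]{CWR}). We need a uniform rate.

\begin{Lemma}\label{lem:counts}
For all $\rho$, $t$ and $(i,j)$ with $i\wedge j\le10$, we have $\EE(N_{ij}(t)-tp_{ij})^2\le Ct$.
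\end{Lemma}
\begin{proof}
The conditional mean of $N_{ij}(t+1)-N_{ij}(t)$ is $f_{ij}+(\mathcal LN(t))_{ij}/W_t$, up to a correction for loops. A loop at a node of type $(i,j)$ has probability at most $(i\wedge j+\delta)/W_t$, so the correction is $O(1/t)$. Also $(\mathcal LN(t))_{ij}/W_t$ is bounded. Hence $e(t)=N(t)-tp$ satisfies
\[
e(t+1)=\Bigl(\mathrm{Id}+\frac{\mathcal L}{c_\rho t}\Bigr)e(t)+\eta_{t+1}+\Upsilon_t,
\]
where the coordinates of $\eta$ are bounded martingale differences and those of $\Upsilon_t$ have $L^2$ norm at most $Ct^{-1/2}$.

Suppose all the $e_{ij}(t)$ with $i\wedge j\le10$ have norm at most $B\sqrt t$. If $c_\rho t\ge\lambda_{ij}$, row $(i,j)$ of the matrix is nonnegative with sum at most one, and involves only such coordinates. Thus
\[
\|e_{ij}(t+1)\|_2\le(B^2t+C)^{1/2}+Ct^{-1/2}\le B\sqrt{t+1}
\]
for $B$ large. If $c_\rho t<\lambda_{ij}$, then $|e_{ij}(t+1)|\le C$, by \eqref{e:p} and $\lambda_{ij}N_{ij}\le2W$. Induction finishes the proof.
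\end{proof}

For sinks write $N_i=N_{i0}$ and $p_i=p_{i0}$. With $\iota_\rho=\iota_\inn+\rho/a$, equation \eqref{e:p} gives
\begin{equation}\label{e:sink}
p_1=\frac{c_\rho q\gamma}{a(1+\delta+\iota_\rho)},\qquad
\frac{p_{i+1}}{p_i}=\frac{q(i+\delta)}{i+1+\delta+\iota_\rho},\qquad\text{so}\quad p_i\asymp q^{\,i}\,i^{-1-\iota_\rho}.
\end{equation}
Thus $\iota_\inn$ is the tail index of sinks in the classical model, and reciprocity adds an exponential cutoff.

\section{Testing the existence of reciprocity}
Consider the hypotheses
\begin{equation}\label{e:H}
H_0:\ \rho=0,\qquad H_a:\ \rho=\rho_n>0,
\end{equation}
and define
\[
r_n=\begin{cases}n^{-1/2},&\iota>2,\\ (n\log n)^{-1/2},&\iota=2,\\ n^{-1/\iota},&\iota<2,\end{cases}
\qquad
h(\rho)=\begin{cases}\rho^2,&\iota>2,\\ \rho^2\log(e/\rho),&\iota=2,\\ \rho^{\iota},&\iota<2.\end{cases}
\]

\begin{Theorem}\label{thm:main}
Fix $\theta$. There are tests of \eqref{e:H}, based on the degrees, whose two error probabilities tend to zero if and only if $\rho_n/r_n\to\infty$. If $\rho_n/r_n\to0$, then the total variation distance between $P_{n,0}$ and $P_{n,\rho_n}$ tends to zero.
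\end{Theorem}

The impossibility statements follow from a finite-sample bound on the Kullback--Leibler divergence.

\begin{Theorem}\label{thm:KL}
For all $n\ge2$ and $0<\rho\le1/2$,
\[
\KL(P_{n,0}\,\|\,P_{n,\rho})\le C\{nh(\rho)+\rho\log n\}.
\]
\end{Theorem}

Sections~\ref{sec:pfKL} and~\ref{sec:pfmain} contain the proofs. Some comments are in order.
\begin{enumerate}
\item The lower bound holds for every function of the degrees, even if $\theta$ is known. For $\iota\neq2$, not knowing $\theta$ costs nothing in the rate (Theorem~\ref{thm:test}).
\item When $\iota=\iota_\inn$, \eqref{e:sink} explains the rate, since $\sum_ii^{-1-\iota}\min(1,\rho i)^2\asymp h(\rho)$. Theorem~\ref{thm:KL} says that the rest of the degree sequence, with all its dependence, adds no information of larger order.
\item The fast phase $\iota<2$ requires $\delta<1$. For example, $\alpha=\gamma=0.05$, $\beta=0.9$ and $\delta=0.2$ give $r_n\approx n^{-0.785}$.
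\item The observation scheme matters. If the number of steps were recorded, or if $\beta=0$, the number of reciprocal edges could be read off from $|E|$. The lower bound also does not cover tests that see the edges themselves. As in \cite{CWR}, in- and out-degrees share one offset $\delta$.
\end{enumerate}

\section{Weak vs strong vs full dependence}
We now ask what the angular measure detects. Take $\alpha=\gamma$, so that the two degrees have the same tail index. Let $\Theta_i^*$ be the value of $I_u/R_u$ at the observed node with the $i$-th largest total degree, with ties broken arbitrarily.

\begin{Theorem}\label{thm:angle}
Assume $\alpha=\gamma$, $k_n\to\infty$, $k_n/n\to0$ and $\rho_n\log(n/k_n)\to\tau\in[0,\infty]$. Put $\omega=e^{-(1+\beta)\tau/c}$, and let $S_\tau$ be the law of $\frac12+\omega(B-\frac12)$, where $B\sim\mathrm{Beta}(\delta,\delta)$. Then
\[
\frac1{k_n}\sum_{i=1}^{k_n}\epsilon_{\Theta_i^*}\Rightarrow S_\tau\quad\text{in probability}.
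\]
\end{Theorem}

The support of $S_\tau$ is $[(1-\omega)/2,(1+\omega)/2]$. Dependence is therefore weak for $\tau=0$, strong for $0<\tau<\infty$, and full for $\tau=\infty$. If $r_n\ll\rho_n\ll1/\log n$, reciprocity can be detected with vanishing error, although for every intermediate sequence $k_n$ the angular measure has the same limit as in the classical model.

\begin{proof}
Write $k=k_n$ and $\rho=\rho_n$. Localize, and pass to a subsequence on which $\rho\to\rho_*$. Put $\lambda_\pm=a(1\pm\rho)/c_\rho$, $\lambda=\lim\lambda_+$ and $b_n=\{n/((1+\rho)k)\}^{\lambda_+}$. It suffices to treat $G(\sigma)$. There are four steps.

\medskip\noindent(1) For a node born at step $s$, let $x=I+O+2\delta$ and $y=I-O$. Since $a=b$,
\begin{align*}
\EE[x(t+1)\mid\cF_t]&=x(t)\{1+a(1+\rho)/W_t\},\\
\EE[y(t+1)\mid\cF_t]&=y(t)\{1+a(1-\rho)/W_t\}.
\end{align*}
Their jumps are bounded and occur with probability at most $Cx(t)/t$. So for integers $m\ge1$,
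\[
\EE[x(t+1)^m\mid\cF_t]\le x(t)^m\{1+ma(1+\rho)/W_t\}+Cx(t)^{m-1}/t.
\]
Induction on $m$ and \eqref{e:prod} give
\begin{equation}\label{e:xm}
\EE x(t)^m\le C_m(t/s)^{m\lambda_+}.
\end{equation}

\noindent(2) Suppose $s/k\to z\in(0,\infty)$, and fix an integer $L>z$. Put $\Pi_\pm(t)=\prod_{r=Lk}^{t-1}\{1+a(1\pm\rho)/W_r\}$. Then $x/\Pi_+$ and $y/\Pi_-$ are martingales from time $Lk$. Their increments from $Lk$ to $\sigma$, multiplied by $\Pi_\pm(\sigma)/b_n$, have second moment at most
\[
Cb_n^{-2}\sum_{t=Lk}^n(n/t)^{2\lambda_\pm}(t/s)^{\lambda_+}t^{-1}\le C_zL^{-\lambda_+},
\]
where we used $\lambda_-\le\lambda_+$. Since $\lambda_+-\lambda_-=(1+\beta)\rho/c_\rho$, \eqref{e:prod} gives $\Pi_+(\sigma)/b_n\to L^{-\lambda}$ and $\Pi_-(\sigma)/b_n\to\omega L^{-\lambda}$ in probability. Therefore
\begin{equation}\label{e:xy}
b_n^{-1}(x(\sigma),y(\sigma))=L^{-\lambda}(x(Lk),\omega y(Lk))+O_p(L^{-\lambda/2})+o_p(1).
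\end{equation}

\noindent(3) Up to step $Lk$, and while its degree is bounded, the node jumps with probabilities equal to the rates of $\xi$ divided by $W_t$, up to $O(t^{-2})$. Two given nodes jump together with probability $O(t^{-2})$. Hence the degree pair at step $Lk$ converges in law to $\xi(c_{\rho_*}^{-1}\log(L/z))$, with parameter $\rho_*$, and distinct nodes have independent limits.

The martingale $e^{-a(1+\rho_*)t}(\xi_1(t)+\xi_2(t)+2\delta)$ is bounded in every $L^m$, by the calculation in step (1). Its limit $G$ thus has all moments and positive mean. If $\tau<\infty$, then $\rho_*=0$. Given $\xi(0)$, the coordinates are then independent linear birth processes with immigration, and $e^{-at}\xi(t)$ converges to independent Gamma variables $(G_1,G_2)$. Their shapes are $(\delta,1+\delta)$ or $(1+\delta,\delta)$, with probability $1/2$ each. Thus $B=G_1/(G_1+G_2)$ is independent of $G$, and its law is
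\[
\tfrac12\mathrm{Beta}(\delta,1+\delta)+\tfrac12\mathrm{Beta}(1+\delta,\delta)=\mathrm{Beta}(\delta,\delta).
\]
If $\tau=\infty$, then $\omega=0$ and $B$ plays no role. Letting $L\to\infty$ in \eqref{e:xy} gives
\[
b_n^{-1}(x(\sigma),y(\sigma))\Rightarrow z^{-\lambda}G\,(1,\omega(2B-1)),
\]
again with independent limits for two nodes.

\medskip\noindent(4) Consider $k^{-1}\sum_u\epsilon_{(R_u/b_n,\,I_u/R_u)}$, tested against a bounded continuous function vanishing for small radii. For nodes born in $[\varepsilon k,k/\varepsilon]$, step (3) gives convergence of the mean and shows that the variance tends to zero. Earlier nodes contribute $O(\varepsilon)$. By \eqref{e:xm}, later nodes contribute $O(\varepsilon^{m\lambda_+-1})$ in mean, and we take $m\lambda>1$. Integrating over $z$, the random measure converges in probability to
\[
(1-\beta)\,\EE(G^{1/\lambda})\;\nu_{1/\lambda}\times S_\tau,\qquad \nu_{1/\lambda}(r,\infty)=r^{-1/\lambda}.
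\]
The radial limit is continuous and strictly decreasing. So the $k$-th largest value of $R_u/b_n$ converges to the radius above which the limit has mass one. Restricting to radii above this value proves the theorem.
\end{proof}

\section{Implementation of Testing}
We combine one statistic based on small sinks with two based on extremes.

\subsection{Estimating the nuisance parameters}
For $x=(x_0,\dots,x_4)$, put $y_i(x)=x_i/(x_i-x_{i+1})$, $i=1,2,3$, and $\Delta=2y_2-y_1-y_3$. Let $x^*=(1-\beta,p_1,\dots,p_4)$. By \eqref{e:sink},
\begin{equation}\label{e:Delta}
y_i(x^*)=\frac{1+\iota_\rho+i+\delta}{1+\iota_\rho+\rho(i+\delta)},\qquad
\Delta(x^*)=\frac{2\rho q(1+\iota_\rho)}{\prod_{i=1}^3\{1+\iota_\rho+\rho(i+\delta)\}}.
\end{equation}
So $y_i(x^*)$ is linear in $i$ exactly when $\rho=0$. Let $\hat x$ be the observed value of $(|V|,N_1,\dots,N_4)/n$, and let $\hat y_i=y_i(\hat x)$. Using $a(\iota_\inn+\delta)=1+2\delta$, define $\hat\theta$ by
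\[
\hat\beta=1-\hat x_0,\quad \hat\delta=\frac{\hat y_1-1}{\hat y_2-\hat y_1}-1,\quad
\hat\gamma=1-\frac{1+2\hat\delta}{(\hat y_2-\hat y_1)^{-1}-1+\hat\delta},\quad \hat\alpha=1-\hat\beta-\hat\gamma.
\]
Lemma~\ref{lem:counts} gives, uniformly for $\rho$ bounded away from $1$,
\begin{equation}\label{e:xhat}
\hat x=x^*/(1+\rho)+O_p(n^{-1/2}).
\end{equation}
In particular $\hat\theta=\theta+O_p(n^{-1/2}+\rho)$ when $\rho\to0$.

\subsection{The test}
In the next definitions take $\rho=0$. Let $H_0(x)=1-\beta$ and, for $1\le i\le4$,
\[
H_i(x)=\gamma\ind_{\{i=1\}}+\frac{a(i-1+\delta)x_{i-1}\ind_{\{i>1\}}-\lambda_{i0}x_i}{1+\delta x_0}.
\]
Let $\mathbf D$ be the Jacobian of $H=(H_0,\dots,H_4)$ at $x^*$. Draw a step type $J$ and, independently, indices $i,j\in\{1,2,3,4\}$ with probabilities $(i+\delta)p_i/c$ and $\delta p_j/c$. With the remaining probability an index is void, and its term below is zero. With unit vectors $e_0,\dots,e_4$ and $e_5=0$, let $\mathbf B$ be the covariance matrix of
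\begin{equation}\label{e:incr}
\ind_{\{J\ne\beta\}}e_0+\ind_{\{J=\gamma\}}e_1+\ind_{\{J\ne\gamma\}}(e_{i+1}-e_i)-\ind_{\{J\ne\alpha\}}e_j.
\end{equation}
Solve $\Sigma-\mathbf D\Sigma-\Sigma\mathbf D^\top=\mathbf B$, and set $\varsigma^2(\theta)=\nabla\Delta(x^*)^\top\Sigma\,\nabla\Delta(x^*)$. Finally, put
\[
Q_\inn(\theta)=\frac{\gamma c\,\Gamma(1+\delta+\iota_\inn)}{a\,\iota_\inn\,\Gamma(1+\delta)}.
\]

Let $M_n^\inn$ be the largest observed in-degree of a sink, or $1$ if there is no sink. The statistics are
\[
T_n=\frac{\sqrt n\,\Delta(\hat x)}{\varsigma(\hat\theta)\wedge\log n},\qquad
\Lambda_n^\inn=nQ_\inn(\hat\theta)\,(M_n^\inn)^{-\iota_\inn(\hat\theta)},
\]
and $\Lambda_n^\out$, defined symmetrically from sources. If $\hat\theta$ is undefined or outside the parameter set, take $\varsigma(\hat\theta)=\infty$ and $\Lambda_n^\inn=\Lambda_n^\out=0$. If $\Delta(\hat x)$ is undefined, take $T_n=0$. We reject $\rho=0$ at level $\varepsilon$ if
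\begin{equation}\label{e:reject}
T_n>z_{1-\varepsilon/3}\quad\text{or}\quad\Lambda_n^\inn\vee\Lambda_n^\out>\log(3/\varepsilon),
\end{equation}
where $z_{1-\varepsilon/3}$ is a standard normal quantile. The statistic $\Lambda_n^\inn$ is the number of sinks that the fitted classical model predicts above the largest one observed.

\begin{Theorem}\label{thm:test}
Fix $\theta$. If $\rho=0$, then $T_n\Rightarrow N(0,1)$, and each of $\Lambda_n^\inn$, $\Lambda_n^\out$ converges in law to a standard exponential. Thus \eqref{e:reject} has asymptotic level at most $\varepsilon$. Its power tends to one whenever $\rho_nn^{\max(1/2,\,1/\iota)}\to\infty$.
\end{Theorem}

The proof is in Section~\ref{sec:pftest}. At $\iota=2$ the guarantee for this test misses the threshold by a factor $\sqrt{\log n}$. There the threshold is attained by a different test, which uses $\theta$ and $\rho_n$ (Section~\ref{sec:pfmain}). We make no claim about optimal constants or finite-sample accuracy.

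\section{Supplementary Material}\label{sec:supp}
Sections~\ref{sec:reroute} and~\ref{sec:est} prepare the proof of Theorem~\ref{thm:KL}. Throughout, $\psi(x)=x^2/(1+x)$ for $x\ge0$. This function is increasing and convex. It satisfies $\psi(mx)\le m^2\psi(x)$ for $m\ge1$, and $\psi(x)\le x^{1+p}$ for $p\in[0,1]$.

\subsection{A comparison lemma for Markov chains}\label{sec:reroute}
Let $(Z_s)$ be a Markov chain with a deterministic start at an even time, finitely many states at each time, kernels $K_s$ and marginals $\mu_s$. For even $r$, let $\cE_r$ be a law on paths $\pi=(z_r,\dots,z_{r+4})$ whose first coordinate has law $\mu_r$. We call these paths \emph{excursions}. Set $\cE_r=0$ for odd $r$.

The perturbed process $Z^\rho$ has the same start and is initially \emph{free}. When it is free in state $z$ at an even time $r$, with probability $\rho$ it follows an excursion drawn from $\cE_r(\cdot\mid z_r=z)$, and it is next free at time $r+4$. In all other cases a free process takes one step according to $K$ and remains free.

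\begin{Lemma}\label{lem:reroute}
Let $0\le\tilde\cE_r\le\cE_r$, and let $\varepsilon_r$ be the mass of $\cE_r-\tilde\cE_r$. Suppose that
\[
\sum_{r\le s<r+4}\tilde\cE_r(z_s=z,\ z_{s+1}=z')=X_s(z,z')\,\mu_s(z)K_s(z,z')
\]
for finite functions $X_s$. Then, for $\rho\le1/2$ and a universal $C$,
\[
\KL\bigl(\mu_m\,\|\,\mathrm{Law}(Z_m^\rho)\bigr)\le C\sum_{s<m+3}\bigl\{\rho^2+\rho\varepsilon_s+\EE\psi(\rho X_s(Z_s,Z_{s+1}))\bigr\}.
\]
\end{Lemma}
\begin{proof}
Restrict $\tilde\cE_r$ to paths on which $\rho X_s\le1/2$ at all four transitions. Call the result $\hat\cE_r$, and define $\hat X_s$ from it as above. Then $\hat X_s\le X_s\ind_{\{\rho X_s\le1/2\}}$. Put
\[
\varphi_s(z)=\mu_s(z)-\rho\sum_{r<s<r+4}\hat\cE_r(z_s=z)\ \ge\ \mu_s(z)/2.
\]
Define a third process as follows. When free at $(s,z)$, it starts an excursion $\pi$ from $z$ with probability $\rho\hat\cE_s(\pi)/\varphi_s(z)$, and takes an ordinary step to $z'$ with probability
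\[
\mu_s(z)K_s(z,z')\{1-\rho\hat X_s(z,z')\}/\varphi_s(z).
\]
These probabilities sum to one. By induction on $s$, the process is free at $(s,z)$ with probability $\varphi_s(z)$, and its excursions from time $s$ have distribution $\rho\hat\cE_s$. Indeed, if this holds up to $s$, ordinary steps and excursions together carry mass exactly $\mu_s(z)K_s(z,z')$ from $z$ to $z'$. Subtracting the unfinished excursions leaves $\varphi_{s+1}$. In particular, the third process has marginals $\mu_s$.

By data processing, it suffices to bound the divergence of its decisions before time $m$ from those of $Z^\rho$. The chain rule writes this as $\sum_{s<m}\sum_z\varphi_s(z)\KL(q_{s,z}\|p_{s,z})$, where $q_{s,z}$ and $p_{s,z}$ are the two decision laws. With $A=\varphi_s(z)q_{s,z}$ and $B=\mu_s(z)p_{s,z}$,
\[
\varphi_s(z)\KL(q_{s,z}\|p_{s,z})\le\sum\{A\log(A/B)-A+B\}\le\sum(A-B)^2/B.
\]

For excursions, $A=\rho\hat\cE_s\le\rho\cE_s=B$. Their total contribution is at most the missing mass, which is at most
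\[
\sum_{s<m+3}\bigl\{\rho\varepsilon_s+\EE[\rho X_s\ind_{\{\rho X_s>1/2\}}]\bigr\}.
\]
For ordinary steps, $B$ equals $(1-\rho)\mu_sK_s$ or $\mu_sK_s$. Their contribution at time $s$ is at most $2\rho^2+2\EE(\rho\hat X_s)^2$. Both $x\ind_{\{x>1/2\}}$ and $x^2\ind_{\{x\le1/2\}}$ are at most $3\psi(x)$, which proves the lemma.
\end{proof}

\subsection{Estimates for the classical model}\label{sec:est}
In this subsection the network is classical, and $\rho$ appears only as a number. Let $\cJ$ be generated by the step types. It determines all $W_t$ and $s_u$. Given $\cJ$, the in-draws are independent of the out-draws, and the degree pair of each node is a Markov chain. Put
\[
A^\inn_{s,t}=\sum_{r=s}^{t-1}\frac{\ind_{\{J_{r+1}\ne\gamma\}}}{W_r},\qquad
A^\out_{s,t}=\sum_{r=s}^{t-1}\frac{\ind_{\{J_{r+1}\ne\alpha\}}}{W_r}.
\]
The $r$-th term of $A^\inn$ equals $a/(cr)+(\ind_{\{J_{r+1}\ne\gamma\}}-a)/(cr)+O(|W_r-cr|/r^2)$. The middle terms are independent, centered and $O(1/r)$. The last terms have summable sub-Gaussian norms $O(r^{-3/2})$. Hence $A^\inn_{1,t}-(a/c)\log t$ converges almost surely, and for every $m$,
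\begin{equation}\label{e:A}
\sup_{s\le t}\EE\exp\{m|A^\inn_{s,t}-(a/c)\log(t/s)|\}<\infty .
\end{equation}
The same holds for $A^\out$ with $b$ in place of $a$. An in-draw at step $r+1$ multiplies the conditional mean of $(I_u+\delta)_m$ by $1+m/W_r$. So
\begin{equation}\label{e:mom}
\EE[(I_u(t)+\delta)_m\mid\cJ]\le C_m\exp(mA^\inn_{s_u,t}),
\end{equation}
and likewise for $O_u$.

The first lemma expresses the exchangeability of P\'olya urns.

\begin{Lemma}\label{lem:swap}
Condition on $\cJ$ and on the labelled degrees produced by given numbers of in-draws and out-draws. The two sequences of draws are independent. The last in-draw equals $u$ with probability at most $I_u/d_u$, where $d_u\ge1$ is the number of in-draws made after the birth of $u$. The same holds for out-draws.
\end{Lemma}
\begin{proof}
The probability of a sequence of in-draws is a product of rising factorials, determined by the final in-degrees, divided by a $\cJ$-measurable constant. So the conditional law is uniform on the sequences in which no node is drawn before its birth. If the last draw is $u$, interchanging it with any given draw made after the birth of $u$ yields another such sequence, and this map is injective. Thus each of these $d_u$ draws equals $u$ with probability at least that of the last one. The $d_u$ probabilities sum to at most $I_u$.
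\end{proof}

The next lemma is a directed version of a variance bound in \cite{W26}.

\begin{Lemma}\label{lem:var}
If $F_u$ is a function of $\cJ$ and of $(I_u(t),O_u(t))$, then
\[
\Var\Bigl(\sum_uF_u\Bigm|\cJ\Bigr)\le8\sum_u\Var(F_u\mid\cJ).
\]
\end{Lemma}
\begin{proof}
Work given $\cJ$. Let $g_u$ give the conditional mean of $F_u$ as a function of the degree pair of $u$ at step $r+1$. For a node present at step $r$, let $Y_u$ be $g_u$ at its new pair minus $g_u$ at its old pair. The Doob martingale of $F_u$ has increment $Y_u-\EE[Y_u\mid\cF_r]$. For other nodes the increment is zero.

At most two of the $Y_u$ are nonzero. So, given $\cF_r$, at most four have $\PP(Y_u\ne0)>1/2$, and their sum has variance at most $4\sum\Var Y_u$. The others satisfy $\EE Y_u^2\le2\Var Y_u$, so their sum has variance at most $2\sum\EE Y_u^2\le4\sum\Var Y_u$. Thus $\Var\sum Y_u\le8\sum\Var Y_u$. Now sum over $r$.
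\end{proof}

From here to the end of Section~\ref{sec:pfKL}, degrees are taken at step $t$, and $\ell_u=t-s_u+1$. Call $u$ \emph{large} if $R_u\ge10$ and \emph{small} otherwise. Call it \emph{young} if $s_u>t/2$.

A young node with $R_u\ge9$ was selected in at least eight of at most $2\ell_u$ draws. Each of the first eight selections has conditional probability at most $C/t$. Its degree has bounded moments by \eqref{e:mom}. With the Cauchy--Schwarz inequality, this gives for young nodes
\begin{equation}\label{e:young}
\PP(R_u\ge9\mid\cJ)\le C(\ell_u/t)^8,\qquad
\EE[R_u^2\ind_{\{R_u\ge9\}}\mid\cJ]\le C(\ell_u/t)^4.
\end{equation}

Let $\cG_t$ be the event that the following hold:
\begin{enumerate}
\item[(a)] $N_{ij}(t)\ge\kappa t$ for $1\le i+j\le10$;
\item[(b)] for every large $u$, at least $\kappa\ell_u$ of the steps $s_u+1,\dots,t$ are $\beta$-steps;
\item[(c)] $\sum_{u\text{ large}}R_u(t/\ell_u)^2\le t/\kappa$.
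\end{enumerate}

\begin{Lemma}\label{lem:good}
For $\kappa$ small enough, $\PP(\cG_t^c)\le C/t$.
\end{Lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:counts}, since $p_{ij}>0$. For (b), \eqref{e:young} shows that a large node with $\ell_u\le t^{1/4}$ exists with probability $O(1/t)$. Hoeffding's inequality and a union bound handle larger $\ell_u$. In (c), the nodes that are not young contribute at most $8t$. Given $\cJ$, the sum over young nodes has mean and variance at most $Ct$, by \eqref{e:young} and Lemma~\ref{lem:var}. Chebyshev's inequality applies.
\end{proof}

Define
\[
\zeta_u^\inn=\ind_{\{R_u\ge9\}}\frac{t(I_u+1)}{\ell_u(O_u+\delta)},\qquad
\zeta_u^\out=\ind_{\{R_u\ge9\}}\frac{t(O_u+1)}{\ell_u(I_u+\delta)}.
\]
The phase transition enters through the next estimate.

\begin{Lemma}\label{lem:h}
For $0<\rho\le1/2$,
\[
\frac1t\,\EE\sum_u\bigl\{(O_u+\delta)\psi(\rho\zeta_u^\inn)+(I_u+\delta)\psi(\rho\zeta_u^\out)\bigr\}\le Ch(\rho).
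\]
\end{Lemma}
\begin{proof}
By symmetry, consider the first sum. Young nodes contribute at most $C\rho^2$, by $\psi(x)\le x^2$ and \eqref{e:young}. For the other nodes, $t/\ell_u\le2$.

We claim that for $p\in(0,1]$ with $p\ne\delta$,
\begin{equation}\label{e:neg}
\EE[(O_u+\delta)^{-p}\mid\cJ]\le C\exp\{-(p\wedge\delta)A^\out_{s_u,t}\}.
\end{equation}
Let $g(j)=\Gamma(j+\delta-p)/\Gamma(j+\delta)$, so that $g(j)\asymp j^{-p}$ for $j\ge1$. An out-draw multiplies the conditional mean of $g(O_u)$ by $1-p/W_r>0$. If $p<\delta$, or if $O_u$ starts at $1$, then $g(O_u)>0$ and the claim follows. Otherwise $g(0)<0$, so the mean stays negative, and
\[
\EE[g(O_u)\ind_{\{O_u\ge1\}}\mid\cJ]\le|g(0)|\,\PP(O_u=0\mid\cJ)\le|g(0)|\exp(-\delta A^\out_{s_u,t}).
\]
This proves \eqref{e:neg}.

Suppose $\delta<1$. For $p\in(\delta,1]$, use $\psi(x)\le x^{1+p}$, conditional independence, and \eqref{e:A}, \eqref{e:mom}, \eqref{e:neg}. With $x_s=(t/s)^{a/c}$, the expected term of a node born at step $s\le t/2$ is at most
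\[
C(\rho x_s)^{1+p}(t/s)^{-b\delta/c}=C(t/s)\,x_s^{-\iota_\inn}(\rho x_s)^{1+p}.
\]
Apply this with $p=1$ and with some $p_0\in(\delta,1\wedge(\iota_\inn-1))$, which exists because $\iota_\inn>1+\delta$. Divide by $t$ and sum over dyadic blocks of $s$ to obtain the bound
\[
C\int_1^\infty x^{-\iota_\inn-1}\min\{(\rho x)^2,(\rho x)^{1+p_0}\}\,\dd x
\le C\Bigl(\rho^2\int_1^{1/\rho}x^{1-\iota_\inn}\dd x+\rho^{\iota_\inn}\Bigr)\le Ch(\rho).
\]

Suppose $\delta\ge1$. Then $2a-b=2-\beta-3\gamma<2-\beta\le c$, so we can choose $p<1$ with $2a-pb<c$. Use $\psi(x)\le x^2$ and $(O_u+\delta)^{-1}\le(O_u+\delta)^{-p}$. The expected term is at most $C\rho^2(t/s)^{(2a-pb)/c}$, and its sum over $s$ is at most $C\rho^2t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:KL}}\label{sec:pfKL}
We apply Lemma~\ref{lem:reroute} in five steps. All expectations refer to the classical model.

\medskip\noindent(1) {\it The chain.\/} Let $Z_{2t}$ be the array of degree counts after $t$ classical edges. Split each step into two halves. An $\alpha$- or $\gamma$-step is completed in the first half, and nothing happens in the second. A $\beta$-step adds its in-draw in the first half and its out-draw in the second. The intermediate array $Z_{2t+1}$ shows whether an out-draw is due, because the total in-degree then exceeds the total out-degree. So $(Z_s)_{s\ge2}$ is a Markov chain.

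An excursion from time $2t-2$ first adds edge number $t$, say $v\to w$, by the classical rule. It then increases $I_v$ by one, and finally increases $O_w$ by one. With these excursions, $Z^\rho_{2n}$ has law $P_{n,\rho}$, while $Z_{2n}$ has law $P_{n,0}$. Let $\tilde\cE_{2t-2}$ be the part of $\cE_{2t-2}$ on which the first $t$ edges satisfy $\cG_t$. By Lemma~\ref{lem:good}, $\varepsilon_{2t-2}\le C/t$.

\medskip\noindent(2) {\it A density for the excursion.\/} The chain records only counts, so we may replace a node by another with the same degree pair. If $v$ is large, put $v^*=v$. Otherwise choose $v^*$ uniformly among the nodes with the degree pair of $v$. Increase $I_{v^*}$. If $w$ is large, put $w^*=w$. Otherwise choose $w^*$ uniformly among the nodes that now have the pair which $w$ would have after increasing $I_v$. Increase $O_{w^*}$. This produces the same path of counts as the excursion.

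The result is a labelled classical history in which step $t+1$ is a $\beta$-step with in-draw $v^*$ and out-draw $w^*$. Its density relative to the classical law is
\[
Y=\beta^{-1}\ind_{\{J_{t+1}=\beta\}}Y_1Y_2,
\]
where $Y_1$ and $Y_2$ are the conditional likelihood ratios of the two draws. Given the history through $v^*$, the mean of $Y_2$ is one. By (a), each uniform choice on $\cG_t$ is among at least $\kappa t/2$ nodes. Hence, on $\cG_t$,
\begin{equation}\label{e:Y}
Y_1\le C+\frac{W_t\ind_{\{v^*=v\text{ is large}\}}}{I_{v^*}+\delta},\qquad
Y_2\le C+\frac{W_t\ind_{\{w^*=w\text{ is large}\}}}{O_{w^*}+\delta}.
\end{equation}
The first two transitions of an excursion have the classical law. Therefore
\begin{equation}\label{e:X}
X_s\le1+\EE[Y\ind_{\cG_t}\mid Z_s,Z_{s+1}],\qquad s\in\{2t,2t+1\},\ t\ge2,
\end{equation}
and $X_2,X_3\le1$. In steps (3) and (4) we work on $\{J_{t+1}=\beta\}$.

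\medskip\noindent(3) {\it The in-draw.\/} Let $\cH$ be generated by $\cJ$, the labelled degrees at step $t$, and $v^*$. It determines $\cG_t$, $Z_{2t}$ and $Z_{2t+1}$. If $v$ is large, it is not the newborn node, so it is the last out-draw. Lemma~\ref{lem:swap} and (b) give
\[
\PP(v=v^*\mid\cH)\le O_{v^*}/(\kappa\ell_{v^*})\quad\text{on }\cG_t\cap\{v^*\text{ is large}\}.
\]
By \eqref{e:Y},
\begin{equation}\label{e:third}
\EE[Y\ind_{\cG_t}\mid\cH]\le C(1+\zeta^\out_{v^*}).
\end{equation}

\noindent(4) {\it The out-draw.\/} Here we must average over $v^*$, so that the two heavy tailed ratios are not multiplied. Put $I_u^+=I_u+\ind_{\{u=v^*\}}$. Let $\cH'$ be generated by $\cJ$, all pairs $(I_u^+,O_u)$, and $w^*$. It determines $Z_{2t+1}$ and $Z_{2t+2}$.

Given $\cH'$, each possible value $x$ of $v^*$ determines the degrees at step $t$. Let $\cG(x)$ mean that these degrees satisfy $\cG_t$. Under $v^*=x$, node $x$ is large exactly when it belongs to the $\cH'$-measurable set $\mathcal A=\{u:I_u^++O_u>10\}$. Given also $v^*=x$, the nodes $v$ and $w$ are independent. So \eqref{e:Y}, Lemma~\ref{lem:swap} and (b) give
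\[
\EE[Y\ind_{\cG_t}\mid\cH',v^*=x]\le C\ind_{\cG(x)}
\Bigl(1+\ind_{\{x\in\mathcal A\}}\frac{tO_x}{\ell_xI_x^+}\Bigr)(1+\zeta^+_{w^*}),
\]
where
\[
\zeta_u^+=\ind_{\{I_u^++O_u\ge10\}}\frac{tI_u^+}{\ell_u(O_u+\delta)}
\]
is $\cH'$-measurable and at most $\zeta_u^\inn$.

Now apply Lemma~\ref{lem:swap} to the in-draws through step $t+1$. If $x\in\mathcal A$ and $\cG(x)$ holds, then $\PP(v^*=x\mid\cH')\le I_x^+/(\kappa\ell_x)$. Averaging over $x$, the first bracket contributes at most
\[
1+\kappa^{-1}\sum_{x\in\mathcal A}tO_x/\ell_x^2
\]
if some $\cG(x_0)$ holds, and contributes zero otherwise. Every node of $\mathcal A$ is large when $v^*=x_0$. So (c) bounds this expression by $1+\kappa^{-2}$, and
\begin{equation}\label{e:fourth}
\EE[Y\ind_{\cG_t}\mid\cH']\le C(1+\zeta^\inn_{w^*}).
\end{equation}

\noindent(5) {\it Conclusion.\/} Under the classical law, $v^*$ is an in-draw and $w^*$ is an out-draw. Combine \eqref{e:X}, \eqref{e:third} and \eqref{e:fourth} with Jensen's inequality and Lemma~\ref{lem:h} to get
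\[
\EE\psi(\rho X_s)\le C\{\rho^2+h(\rho)\}\le Ch(\rho)
\]
for every $s$. Lemma~\ref{lem:reroute}, with $m=2n$, gives the bound $C\{nh(\rho)+\rho\log n\}$. \qed

\subsection{Proof of Theorem \ref{thm:test}}\label{sec:pftest}
(1) {\it The null law of $T_n$.\/} Let $x(t)=(|V(t)|,N_1(t),\dots,N_4(t))$. Its conditional drift is $H(x(t)/t)+O(1/t)$, and $H(x^*)=x^*$. By Taylor's formula and Lemma~\ref{lem:counts}, $e(t)=x(t)-tx^*$ satisfies
\[
e(t+1)=(\mathrm{Id}+\mathbf D/t)e(t)+\eta_{t+1}+O_{L^1}(1/t).
\]
The martingale differences $\eta_t$ are bounded. Their conditional covariances converge in probability to $\mathbf B$, because the conditional law of an increment converges to that of \eqref{e:incr}.

The matrix $\mathbf D$ is triangular, with distinct eigenvalues $0$ and $-\lambda_{i0}/c$, $1\le i\le4$. So the products $\prod_{r=t+1}^{n-1}(\mathrm{Id}+\mathbf D/r)$ are bounded, and converge to $z^{-\mathbf D}$ when $t/n\to z>0$. The martingale central limit theorem gives
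\[
e(n)/\sqrt n\Rightarrow N(0,\Sigma),\qquad\Sigma=\int_0^1z^{-\mathbf D}\mathbf B\,z^{-\mathbf D^\top}\dd z,
\]
and this $\Sigma$ is the unique solution of the stated Lyapunov equation. The vector \eqref{e:incr} takes each of the values $0,e_0,-e_1,\dots,-e_4$ with positive probability. So $\mathbf B$ and $\Sigma$ are positive definite. Since $\partial\Delta/\partial x_4\ne0$, the continuous function $\varsigma$ is positive. By \eqref{e:Delta}, $\Delta(x^*)=0$, and the delta method gives $T_n\Rightarrow N(0,1)$.

\medskip\noindent(2) {\it The null law of $\Lambda_n^\inn$.\/} Fix $y>0$ and put
\[
x=(nQ_\inn(\theta)/y)^{1/\iota_\inn},\qquad k=nx^{-c/a}.
\]
Then $k\to\infty$, $k/n\to0$ and $k(k/n)^{b\delta/c}=nx^{-\iota_\inn}$. Condition on $\cJ$. What follows holds for almost every sequence of types, with constants depending on that sequence.

Take $r$ distinct nodes born by $\gamma$-steps at times $kz_1,\dots,kz_r$. The probability that all are sinks at step $n$ is the product, over out-draws, of $1-\delta d/W$, where $d$ of the nodes are already born. An in-draw multiplies the mean of $\prod_j(I_j+\delta)_{m_j}$ by $1+\sum m_j/W$, the sum being over the nodes already born. Recall that $A^\inn_{1,t}-(a/c)\log t$ and $A^\out_{1,t}-(b/c)\log t$ converge. Hence, locally uniformly in $z_j\in(0,\infty)$:
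\begin{itemize}
\item the probability that all are sinks is asymptotic to $\prod_j(kz_j/n)^{b\delta/c}$;
\item by the method of moments, the variables $z_j^{a/c}I_j/x$ converge to independent copies of $G\sim\mathrm{Gamma}(1+\delta)$.
\end{itemize}
The in-degrees are independent of the out-draws. By the same formulas and Markov's inequality, the probability that all $r$ nodes are sinks with in-degree above $x$ is at most
\[
C\prod_j(kz_j/n)^{b\delta/c}\min(1,z_j^{-ma/c})
\]
for any fixed $m$. Take $m>\iota_\inn$. The $\gamma$-steps have asymptotic density $\gamma$. By dominated convergence, the $r$-th factorial moment of the number of such sinks tends to the $r$-th power of
\[
\gamma nx^{-\iota_\inn}\int_0^\infty z^{b\delta/c}\,\PP(G>z^{a/c})\,\dd z
=\frac{\gamma c}{a\iota_\inn}\,\EE(G^{\iota_\inn})\,nx^{-\iota_\inn}=y.
\]
So this number is asymptotically Poisson with mean $y$, and $\PP(M_n^\inn\le x)\to e^{-y}$. Replacing $\theta$ by $\hat\theta$ changes the statistic by a factor $1+O_p(n^{-1/2}\log n)$. Thus $\Lambda_n^\inn$ is asymptotically standard exponential. The same holds for $\Lambda_n^\out$ by symmetry.

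\medskip\noindent(3) {\it Power.\/} Write $\rho=\rho_n$. Passing to subsequences, we may assume that $\rho\sqrt n$ tends to infinity or is bounded.

In the first case, \eqref{e:Delta}, \eqref{e:xhat} and the scale invariance of $\Delta$ give $\sqrt n\Delta(\hat x)\ge\kappa\rho\sqrt n-O_p(1)$. If $\rho\le n^{-1/3}$, the denominator of $T_n$ converges to $\varsigma(\theta)$. Otherwise it is at most $\log n$. Either way, $T_n\to\infty$ in probability.

In the second case, $\rho n^{1/\iota}\to\infty$ and $\hat\theta=\theta+O_p(n^{-1/2})$. By symmetry assume $\iota=\iota_\inn$. For an integer $m\ge0$, put
\[
U_u^{(m)}(t)=\ind_{\{O_u(t)=0\}}\,q^{-I_u(t)}(I_u(t)+\delta)_m.
\]
A sink selected by an in-draw remains a sink with probability $q$, which cancels the extra factor $q^{-1}$. So one step multiplies the conditional mean of $U_u^{(m)}$ by
\begin{equation}\label{e:U}
\alpha\Bigl(1+\frac m{W_t}\Bigr)+\gamma\Bigl(1-\frac\delta{W_t}\Bigr)+\beta\Bigl(1+\frac m{W_t}\Bigr)\Bigl(1-\frac\delta{W_t}\Bigr)\le1+\frac{am-b\delta}{W_t}.
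\end{equation}
Localize, and note that $n^{O(\rho)}\to1$. Optional stopping and \eqref{e:prod} give $\EE U_u^{(m)}(\sigma)\le C(n/s)^{(am-b\delta)/c}$ for a node born at step $s$.

Let $x=\varepsilon'n^{1/\iota}$ with $\varepsilon'>0$, and let $k=nx^{-c/a}$. Use Markov's inequality with $m=0$ for $s\le k$, and with $m>\iota$ for $s>k$. The probability that $G(\sigma)$ has a sink with in-degree at least $x$ is at most
\[
Cq^x\Bigl\{\sum_{s\le k}(s/n)^{b\delta/c}+x^{-m}\sum_{s>k}(n/s)^{(am-b\delta)/c}\Bigr\}\le Ce^{-\rho x}nx^{-\iota}\to0.
\]
One further edge raises the largest in-degree of a sink by at most one. Hence $M_n^\inn=o_p(n^{1/\iota})$, and $\Lambda_n^\inn\to\infty$ in probability. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
If two laws have divergence $D$, their total variation distance is at most $\sqrt{D/2}$, and the two error probabilities of any test between them sum to at least $e^{-D}/2$ (\cite[Section 2.4]{Tsy}). When $\rho_n/r_n$ is bounded or tends to zero, so is or does $nh(\rho_n)$, and $\rho_n\log n\to0$. Applied along subsequences, Theorem~\ref{thm:KL} gives both impossibility statements.

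Now suppose $\rho_n/r_n\to\infty$. If $\iota\ne2$, use Theorem~\ref{thm:test} with a level tending to zero sufficiently slowly. The same works when $\iota=2$, for those $n$ with $\rho_n>n^{-1/2}\log n$. By symmetry, it remains to treat
\[
\iota_\inn=2,\qquad \rho=\rho_n\le n^{-1/2}\log n,\qquad\rho\sqrt{n\log n}\to\infty.
\]

Let $m_j(t)=\sum_{\text{sinks}}(I_u(t)+\delta)_j$ for $j=1,2$. The calculation behind \eqref{e:U} gives
\[
\EE[m_1(t+1)-m_1(t)\mid\cF_t]=q\gamma(1+\delta)+\Bigl(a-\frac{\beta\delta}{W_t}\Bigr)\frac{m_1(t)-\rho m_2(t)}{W_t}-\frac{b\delta\,m_1(t)}{W_t}.
\]
Put $\vartheta=(a-b\delta)/c$ and $\mu=\gamma(1+\delta)/(1-\vartheta)$. Since $2a-b\delta=c$ and $\delta<1$, we have $-1<\vartheta<1/2$. As $m_1\le W$, the deviation $e_t=m_1(t)-\mu t$ satisfies
\begin{equation}\label{e:crit}
e_{t+1}=\Bigl(1+\frac\vartheta t\Bigr)e_t+\eta_{t+1}+\Upsilon_t-\rho\Bigl(a-\frac{\beta\delta}{W_t}\Bigr)\frac{m_2(t)}{W_t}.
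\end{equation}
Here the $\eta_t$ are martingale differences, $\EE|\Upsilon_t|\le C(t^{-1/2}+\rho)$, and $a-\beta\delta/W_t\ge\alpha$.

A sink of in-degree $i$ is lost with probability at most $\{\delta+\rho(i+\delta)\}/W_t$, and $q^{-i}\ge1+\rho i$. Hence
\[
\EE[\eta_{t+1}^2\mid\cF_t]\le C\Bigl\{1+t^{-1}\sum_uU_u^{(2)}(t)\Bigr\}.
\]
After localization, \eqref{e:U} bounds the mean of the right side by $C(1+\sum_{s\le t}1/s)\le C\log n$.

Solve \eqref{e:crit} up to time $\sigma$. The terms at time $t$ receive weights of order $(n/t)^\vartheta$. Since $\vartheta<1/2$, the martingale contributes $O_p(\sqrt{n\log n})$, and the $\Upsilon_t$ contribute $O_p(\sqrt n+\rho n)$. In the classical model, the same calculation at time $n$ gives
\[
m_1=\mu n+O_p(\sqrt{n\log n}).
\]

Under the alternative, the last term of \eqref{e:crit} subtracts at least $\kappa\rho n^{-1}\sum_{n/4\le t<n/2}m_2(t)$. For these $t$, Lemma~\ref{lem:counts} and \eqref{e:sink} give
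\[
m_2(t)\ge\sum_{i\le n^{1/8}}i^2N_i(t)=t\sum_{i\le n^{1/8}}i^2p_i+O_{L^1}(n^{7/8}),\qquad\sum_{i\le n^{1/8}}i^2p_i\ge\kappa\log n.
\]
Both $\sqrt{n\log n}$ and $\rho n$ are $o(\rho n\log n)$. Also $\sigma\le n$, and a final extra edge increases $m_1$ by at most $1+\delta$. So there is $\kappa'>0$ such that the observed $m_1$ is below $\mu n-\kappa'\rho n\log n$ with probability tending to one. In the classical model this event has probability tending to zero. Rejecting on this event completes the proof. \qed

\end{document}
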